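# Delay destabilises stationary chimera states in two coupled populations of identical oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations of identical oscillators can support a stationary chimera, in which one population is synchronised while the members of the other drift around a closed curve. We derive an exact characteristic equation for such states, valid for rotationally symmetric oscillators of any dimension. We prove that for almost all natural frequencies and coupling delays, however small the delays, no nondegenerate stationary chimera is linearly asymptotically stable. We prove more for Kuramoto oscillators with inertia, at any mass, and for Stuart-Landau oscillators, up to an explicit coupling strength. For almost all parameter values, every stationary chimera of these systems has infinitely many unstable eigenvalues, and is unstable in all sufficiently large finite networks. The growth rates are found explicitly near the phase oscillator limit.

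*Keywords:* chimera states, coupled oscillators, delay, stability

## I. Introduction

The simplest setting for chimera states is a pair of all-to-all coupled populations [1]. One population synchronises, and the oscillators of the other drift relative to it. For phase oscillators with sinusoidal coupling, the Ott/Antonsen and Watanabe/Strogatz reductions [2,3] apply, and the chimera is at best neutrally stable [4,5].

These reductions fail for more general oscillators, but chimeras are still seen for Stuart-Landau oscillators [6] and for oscillators with inertia [7,8]. Laing [9] studied their stability using equations of Clusella and Politi [10] for the shape of the curve holding the drifting oscillators and for the density on it. He reported stable chimeras for Stuart-Landau oscillators, with and without coupling delays, and a weakly unstable one for small inertia. Later work computed Lyapunov spectra of finite networks [11] and added heterogeneity [12].

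These stability results are numerical and concern planar oscillators, and the continuum equations were regularised by diffusion of strength $D$. The spectra in [9,10] contain a band of eigenvalues very close to the imaginary axis. Stability at $D=0$ depends on every one of them, so no truncation can establish it.

In this paper we treat this band analytically, with $D=0$. The oscillators may have any dimension, a case left open in [9], and perturbed oscillators need not stay on a curve. We find that delays almost always exclude stability. In particular, without diffusion, the stability reported for the delayed network in [9] cannot hold on any open set of parameters.

Several ingredients have precedents. High harmonics are known to destabilise the asynchronous state of noise-free spiking neurons [13], especially with delay [14]. Response functions were used for incoherent states of general oscillators in [15], and relating solutions at different delays is familiar from [16]. Our expansion near the phase oscillator limit is in the spirit of [17,18]. The new step is a stability argument for chimeras that needs neither weak coupling nor an explicit solution.

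We now define the networks. Oscillator $j$ of population $a\in\{1,2\}$ has state $x_j^{(a)}\in\mathbb R^d$, where some coordinates may be angles. With $b$ denoting the other population,

$$
\dot x_j^{(a)}=\omega\,\xi(x_j^{(a)})+f(x_j^{(a)},u_a),\qquad
u_a(t)=T_{-\alpha}\big[\mu U_a(t-\tau_1)+\nu U_b(t-\tau_2)\big], \tag{1}
$$

where $U_a=N^{-1}\sum_{j=1}^N g(x_j^{(a)})\in\mathbb R^\ell$ and $f,g$ are smooth. The vector field $\xi$ generates a group $S_\varphi$ that rotates pairs of coordinates and shifts angles, and $T_\varphi$ is a group of rotations of $\mathbb R^\ell$. We assume

$$
g(S_\varphi x)=T_\varphi g(x),\qquad f(S_\varphi x,T_\varphi u)=DS_\varphi\, f(x,u).
$$

This covers all the systems in [9] except the FitzHugh-Nagumo network.

In a frame rotating at speed $\Omega$, the vector field is $F=\Delta\xi+f$ with $\Delta=\omega-\Omega$, and the coupling matrices are

$$
K_1=\mu T_{-\alpha-\Omega\tau_1},\qquad K_2=\nu T_{-\alpha-\Omega\tau_2}. \tag{2}
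$$

For $N=\infty$, a *stationary chimera* has population two at a point $Y$ and population one spread uniformly in phase $\psi$ over a cycle $X(\psi)$ of frequency $\sigma>0$:

$$
\sigma X'=F(X,u_1),\quad F(Y,u_2)=0,\quad u_1=K_1Z+K_2W,\quad u_2=K_1W+K_2Z. \tag{3}
$$

Here $Z=\langle g(X)\rangle$, $W=g(Y)$, and $\langle\cdot\rangle$ is the average over $\psi\in[0,2\pi]$. We require that population two oscillates, meaning $\Omega\ne0$ and $\xi(Y)\neq0$. We also require that $X$ is a hyperbolic attracting cycle for the constant input $u_1$, which is automatic in our two examples.

Since $Z$ is then a smooth function of $(u_1,\Delta)$, (3) is a finite system for $(u_1,Y,\Omega)$. After fixing the position of $Y$ on its orbit under $S_\varphi$, we call the chimera *nondegenerate* if the Jacobian of this system is invertible.

Section II contains the results and proofs, and Sec. III discusses their scope.

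## II. Results

### A. Spectrum of a chimera

Perturb the oscillator at phase $\psi$ by $e^{\lambda t}v(\psi)$, and population two by $e^{\lambda t}y$. Let $A,B,G$ denote $D_xF,D_uF,Dg$ along the cycle, and $A_Y,B_Y,G_Y$ their values at $Y$. Then

$$
(\lambda+\sigma\partial_\psi-A)v=B\,\delta u_1,\qquad(\lambda-A_Y)y=B_Y\,\delta u_2, \tag{4}
$$

$$
\begin{pmatrix}\delta u_1\\ \delta u_2\end{pmatrix}=\mathcal K(w)\begin{pmatrix}\langle Gv\rangle\\ G_Yy\end{pmatrix},\qquad
\mathcal K(w)=\begin{pmatrix}w_1K_1&w_2K_2\\ w_2K_2&w_1K_1\end{pmatrix},\qquad w_j=e^{-\lambda\tau_j}.
$$

Perturbations of population two with zero mean decouple, and contribute the eigenvalues of $A_Y$.

For a planar curve $r=R(\theta)$ with density $P(\theta)$, the formulas $\delta R=v_r-R'v_\theta$ and $\delta P=-\partial_\theta(Pv_\theta)$ turn (4) into the linearised curve and density equations with $D=0$. Both perturbations vanish only when $v$ is a constant multiple of $X'$, which merely relabels the oscillators.

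Let $p$ be the periodic solution of $\sigma p'=-A^Tp$ with $p\cdot X'=1$, and define

$$
a_n=\langle B^Tp\,e^{in\psi}\rangle,\qquad b_n=in\langle g(X)e^{-in\psi}\rangle,\qquad \Lambda_n=a_n^TK_1b_n. \tag{5}
$$

These coefficients decay faster than any power of $|n|$. Write

$$
v=X'\sum_n\vartheta_ne^{-in\psi}+v_s,\qquad p\cdot v_s=0.
$$

Then (4) gives $(\lambda-in\sigma)\vartheta_n=a_n^T\delta u_1$, and $\langle Gv\rangle=\sum_n b_n\vartheta_n+\langle Gv_s\rangle$.

By Floquet theory, $\langle Gv_s\rangle=\chi_s(\lambda)\delta u_1$, where $\chi_s$ is the Laplace transform of a kernel $J(t)$ satisfying $|J|+|\dot J|\le Ce^{-\kappa t}$ for some $\kappa>0$. The response functions of the two populations are therefore

$$
\chi(\lambda)=\sum_{n\ne0}\frac{b_na_n^T}{\lambda-in\sigma}+\chi_s(\lambda),\qquad
\chi_Y(\lambda)=G_Y(\lambda-A_Y)^{-1}B_Y .
$$

A number $\lambda\notin i\sigma\mathbb Z\cup\operatorname{spec}A_Y$ with $\operatorname{Re}\lambda>-\kappa$ is an eigenvalue exactly when

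$$
\det\big[I-\operatorname{diag}(\chi,\chi_Y)\,\mathcal K\big]=0. \tag{6}
$$

To locate the high harmonics, let $\Sigma_n$ be the half-strip $\operatorname{Re}\lambda\ge-\kappa/2$, $|\operatorname{Im}\lambda-n\sigma|\le\sigma/2$, and put

$$
H_n(\lambda)=\operatorname{diag}\Big(\chi-\frac{b_na_n^T}{\lambda-in\sigma},\ \chi_Y\Big).
$$

On $\Sigma_n$, both $H_n$ and its derivative are $O(1/n)$. This follows from the decay of $a_j,b_j$, an integration by parts in $\chi_s$, and Cauchy's estimate on a slightly larger half-strip. For large $n$ we can thus define

$$
\Psi_n(\lambda)=a_n^T\big[\mathcal K(I-H_n\mathcal K)^{-1}\big]_{11}b_n, \tag{7}
$$

where the subscript selects the upper left $\ell\times\ell$ block.

**Proposition 1.** *For all large $n$, locally uniformly in the parameters, $\Sigma_n$ contains exactly one eigenvalue $\lambda_n$. It satisfies*

$$
\lambda_n-in\sigma=\Psi_n(in\sigma)\big[1+O(|a_n||b_n|)\big],\qquad
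\Psi_n(in\sigma)=\Lambda_ne^{-in\sigma\tau_1}+O\Big(\frac{|a_n||b_n|}{n}\Big). \tag{8}
$$

*Proof.* For $\lambda\in\Sigma_n$, eliminate all unknowns except $\vartheta_n$. This gives $\delta u_1=[\mathcal K(I-H_n\mathcal K)^{-1}]_{11}b_n\vartheta_n$, and the whole perturbation vanishes if $\vartheta_n=0$. Hence $\lambda$ is an eigenvalue exactly when $\lambda=in\sigma+\Psi_n(\lambda)$. This includes the case $\lambda=in\sigma$.

Since $|\Psi_n|+|\Psi_n'|\le C|a_n||b_n|$, the right side is a contraction of $\Sigma_n$ for large $n$. Its fixed point obeys

$$
|\lambda_n-in\sigma-\Psi_n(in\sigma)|\le C|a_n||b_n|\,|\lambda_n-in\sigma|,
$$

which is the first estimate. The second follows from $H_n=O(1/n)$. ∎

The first error in (8) is relative, so we will need no lower bound on $\Psi_n$.

### B. Delay

The steady equations (3) involve $\omega,\Omega,\tau_1,\tau_2$ only through $\Delta$, $\Omega\tau_1$ and $\Omega\tau_2$. Every chimera therefore belongs to the family

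$$
(\omega,\Omega,\tau_1,\tau_2)\mapsto(\Delta+\Omega/\eta,\ \Omega/\eta,\ \eta\tau_1,\ \eta\tau_2),\qquad\eta>0. \tag{9}
$$

Along it, $X,Y,\sigma,K_j,a_n,b_n$ and $H_n$ are fixed. Only the factors $w_j$ change.

**Theorem 1.** *Let $\tau_1,\tau_2>0$. For any stationary chimera, one of the following holds along the family (9).*

*(i) For every $\eta$, we have $\lambda_n=in\sigma$ for all large $n$.*

*(ii) For almost every $\eta$, we have $\operatorname{Re}\lambda_n>0$ for infinitely many $n$.*

*If $\Lambda_n\neq0$ for infinitely many $n$, and $\tau_1/\tau_2$ is not an even integer, then (ii) holds.*

*Proof.* By Cramer's rule,

$$
\Psi_n(in\sigma)=\frac{\mathcal N_n(w)}{\mathcal D_n(w)},\qquad w_j=e^{-in\sigma\eta\tau_j},
$$

where $\mathcal N_n,\mathcal D_n$ are polynomials of degree at most $2\ell$ that do not depend on $\eta$. We have $\mathcal D_n\to1$ uniformly on $|w_1|=|w_2|=1$, and $\mathcal N_n=\Lambda_nw_1+{}$terms of degree at least two. Conjugation by $\operatorname{diag}(I,-I)$ shows that $\mathcal N_n$ is even in $w_2$.

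The functions $\phi_n(t)=\mathcal N_n(e^{-i\tau_1t},e^{-i\tau_2t})$ all lie in one finite-dimensional space. It is spanned by $e^{-i(j\tau_1+l\tau_2)t}$ with $j,l\ge0$ and $1\le j+l\le2\ell$, and all these frequencies are positive.

If $\phi_n\equiv0$ for all large $n$, then (8) gives (i). Otherwise, along a subsequence, $\phi_n/\|\phi_n\|_\infty$ converges uniformly to some $\phi\neq0$ in that space. The function $q=\operatorname{Re}\phi$ has $|q|\le1$, mean zero, and mean square $Q>0$. Averages over long intervals converge to these means, uniformly in the position of the interval.

Write $q_+=\max(q,0)$. The inequalities

$$
q^2\le2q_+-q,\qquad q_+\le Q/4+\mathbf 1_{\{q>Q/4\}}
$$

show that $q>Q/4$ on a fraction at least $Q/4-o(1)$ of every long interval. The sets $E_n=\{\eta:q(n\sigma\eta)>Q/4\}$ thus satisfy $\liminf|E_n\cap I|\ge Q|I|/4$ for every bounded interval $I$.

Let $E$ consist of the points lying in infinitely many $E_n$, with $n$ in the subsequence. By Fatou's lemma, $|E\cap I|\ge Q|I|/4$ for every $I$. The complement of $E$ has no density point, so it is null by Lebesgue's density theorem. Along the subsequence, (8) gives

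$$
\lambda_n-in\sigma=\|\phi_n\|_\infty\big[\phi(n\sigma\eta)+o(1)\big],
$$

so (ii) holds for every $\eta\in E$.

Finally, the frequency $\tau_1$ can arise only from $w_1$, or from $w_2^l$ with $l$ even and $l\tau_2=\tau_1$. If the latter is excluded, $\Lambda_n\ne0$ implies $\phi_n\not\equiv0$. ∎

**Corollary 1.** *Fix $f,g,\alpha,\mu,\nu$. For almost every $(\omega,\tau_1,\tau_2)$ with positive delays, every nondegenerate stationary chimera has infinitely many unstable eigenvalues or infinitely many purely imaginary ones. None is linearly asymptotically stable.*

*Proof.* Modulo rotation, the nondegenerate chimeras form countably many smooth branches over open sets of $(\omega,\tau_1,\tau_2)$. On each branch, (9) defines a local flow without fixed points. The chimeras with neither property form a Borel set, because each $\lambda_n$ is continuous. By Theorem 1 this set meets every flow line in a null set. Fubini's theorem in flow-box coordinates finishes the proof. ∎

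Case (i) does occur. Sinusoidally coupled phase oscillators have $a_n=0$ for $|n|\ge2$, as (15) below shows. We next exclude it for two systems from [9].

### C. Stuart-Landau oscillators

Take $x\in\mathbb C$, $g(x)=x$ and

$$
F(x,u)=i\Delta x+\gamma(1-|x|^2)x+u.
$$

For $\alpha=0$ this is the delayed network of [9]. We regard the $K_j$ as complex numbers. Put $x=re^{i\theta}$ and $c+is=ue^{-i\theta}$, so that $\partial_\theta c=s$, $\partial_\theta s=-c$, and

$$
\dot r=\gamma r(1-r^2)+c,\qquad\dot\theta=\Delta+s/r. \tag{10}
$$

**Lemma 1.** *Let $0<|u|<\gamma/4$, and let $\mathcal A$ be the annulus $5/6\le r\le6/5$. Then (10) has a periodic orbit exactly when it has no equilibrium in $\mathcal A$, that is, when*

$$
|u|^2<\min_{5/6\le r\le6/5}r^2\big[\gamma^2(1-r^2)^2+\Delta^2\big]. \tag{11}
$$

*The orbit is then unique, hyperbolic and attracting, and is a graph $r=R(\theta)$ with $|R'|\le1$.*

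*Proof.* We have $\dot r>0$ for $1/3\le r\le5/6$, and $\dot r<0$ for $r\ge6/5$. The divergence $2\gamma(1-2r^2)$ is positive for $r\le1/3$ and negative in $\mathcal A$. Any periodic orbit therefore lies in $\mathcal A$, encircles the origin, and is unique, hyperbolic and attracting. If $\mathcal A$ has no equilibrium, the Poincaré-Bendixson theorem supplies one.

Conversely, suppose that a periodic orbit exists. The slope $l=\delta r/\delta\theta$ of a tangent vector obeys

$$
\dot l=\big[\gamma(1-3r^2)+c/r\big]l+s+sl^2/r^2. \tag{12}
$$

In $\mathcal A$ we have $\gamma(3r^2-1)\ge13\gamma/12$, while $|u|(1+1/r+1/r^2)<0.91\gamma$. The cone $|l|\le1$ is therefore forward invariant. It contains the dominant Floquet direction, which is tangent to the orbit. This gives the graph property.

For any solution in $\mathcal A$, the difference $\rho=r-R(\theta)$ satisfies

$$
\dot\rho=\rho\Big[\gamma(1-r^2-rR-R^2)+\frac{R's}{rR}\Big].
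$$

The bracket is at most $(-13/12+0.36)\gamma<0$. An equilibrium in $\mathcal A$ would thus lie on the orbit, which is impossible.

Finally, an equilibrium of modulus $r$ exists exactly when the function minimised in (11) equals $|u|^2$. That function exceeds $|u|^2$ at $r=6/5$, which gives (11). ∎

The triples $(\gamma,\Delta,u)$ with a cycle in Lemma 1 form two connected open sets $\mathcal U_\pm$, according to the sign of $\Delta$. Complex conjugation exchanges them.

In the coordinates $(\delta u,\delta\bar u)$, write $a_n=(a_n^+,a_n^-)$ and $b_n=(b_n^+,b_n^-)$. Then

$$
\Lambda_n=K_1\Lambda_n^++\bar K_1\Lambda_n^-,\qquad\Lambda_n^\pm=a_n^\pm b_n^\pm .
$$

The $\Lambda_n^\pm$ are real-analytic on $\mathcal U_\pm$, since the cycle is hyperbolic. They do not depend on $\arg u$ or on the origin of $\psi$.

**Lemma 2.** *Let $0<h=|u|<\Delta$, and put*

$$
\sigma_0=\sqrt{\Delta^2-h^2},\qquad k=(\Delta-\sigma_0)/h\in(0,1),\qquad\epsilon=1/\gamma.
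$$

*For each $n\ge3$, as $\epsilon\to0$,*

$$
\Lambda_n^+=-\frac{i\epsilon\sigma_0}{4}\,nk^{2n-2}\beta_n+O(\epsilon^2),\qquad\Lambda_n^-=O(\epsilon^2), \tag{13}
$$

*where*

$$
\beta_n=(1-k^2)^2+\frac1{n-1}-\frac{k^4}{n+1}>0.
$$

*Also $|a_n||b_n|\le C|\epsilon|nk^{2n}+O(\epsilon^2)$, with $C$ independent of $n$.*

*Proof.* The cycle exists for small $\epsilon$ by (11). Equation (12) gives $R'=O(\epsilon)$, and then (10) gives $R=1+\epsilon c/2+O(\epsilon^2)$. Let $V=\dot\theta$ on the cycle, and $V_0=\Delta+s$.

The normalisation of $p$ and the adjoint equation read

$$
p_\theta=\frac\sigma V-R'p_r,\qquad\dot p_r=\gamma(3R^2-1)p_r+\frac{s}{R^2}p_\theta.
$$

Substituting the first into the second and integrating once by parts gives $p_r=-\epsilon s\sigma/(2V)+O(\epsilon^2)$. Since $p\cdot B\,\delta u=p_r\delta c+p_\theta\delta s/R$, we obtain, up to $O(\epsilon^2)$,

$$
V=V_0(1+\epsilon\Gamma),\qquad p\cdot B\,\delta u=\frac{\sigma}{V}(\delta s+\epsilon\,\delta_1), \tag{14}
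$$

with $\Gamma=-sc/(2V_0)$ and $\delta_1=-(c\,\delta s+s\,\delta c)/2$.

Rotate so that $u=-ih$, making $V_0=\Delta-h\cos\theta$. Let $\varphi$ be the uniformly rotating phase of $\dot\theta=V_0$, and put $z=e^{i\varphi}$. Then $h=2k\sigma_0/(1-k^2)$ and

$$
e^{i\theta}=\frac{z+k}{1+kz},\qquad\frac{\sigma_0}{V_0}=\frac{(1+kz)(z+k)}{(1-k^2)z}.
$$

Let $q_0$ and $q_1$ be the coefficients of $\delta u$ in $\sigma_0\delta s/V_0$ and $\sigma_0\delta_1/V_0$. They are

$$
q_0=\frac{z^{-1}+2k+k^2z}{2i(1-k^2)},\qquad q_1=\frac{h(1+kz)^3}{4(1-k^2)z(z+k)}. \tag{15}
$$

Also $\Gamma=-h^2(e^{2i\theta}-e^{-2i\theta})/(8iV_0)$. Write $[\,\cdot\,]_j$ for the coefficient of $z^j$ on the unit circle. Expanding the pole at $z=-k$ gives

$$
[\Gamma]_{-n}=\frac{\sigma_0(-k)^n}{2i}\quad(n\ge2),\qquad
[q_1]_{-n}=2[\Gamma q_0]_{-n}\quad(n\ge3). \tag{16}
$$

Both sides of the last identity equal $-\sigma_0(1-k^2)(-k)^{n-1}/2$.

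The function $\Gamma$ is odd in $\varphi$, so it has a periodic primitive $\tilde\Gamma$. Hence $\sigma=\sigma_0+O(\epsilon^2)$ and $\psi=\varphi-\epsilon\tilde\Gamma(\varphi)+O(\epsilon^2)$. As a function of $\psi$, the coefficient of $\delta u$ in (14) is

$$
q_0+\epsilon\big(q_1-\Gamma q_0+\tilde\Gamma\,\partial_\varphi q_0\big)+O(\epsilon^2),
$$

evaluated at $\varphi=\psi$. Using (16), and dropping terms $O(\epsilon^2)$,

$$
a_n^+=\epsilon\sum_{j=-1}^{1}\frac{n}{n+j}[q_0]_j[\Gamma]_{-n-j}
=-\frac{\epsilon\sigma_0(-k)^{n-1}}{4(1-k^2)}\,\beta_n .
$$

The same calculation with the conjugates of $q_0$ and $q_1$ gives $|a_n^-|\le C|\epsilon|k^n+O(\epsilon^2)$. The series for $e^{i\theta}$ has no negative powers of $z$, and it gives

$$
b_n^+=in(1-k^2)(-k)^{n-1}+O(\epsilon),\qquad b_n^-=O(\epsilon).
$$

Multiplying proves the lemma. ∎

Analyticity now carries the information in (13) away from the limit $\gamma\to\infty$.

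**Theorem 2.** *Fix $\alpha$. For almost every $(\omega,\gamma,\mu,\nu,\tau_1,\tau_2)$ with $\gamma\ge5(|\mu|+|\nu|)$ and positive delays, every stationary chimera is nondegenerate and has infinitely many eigenvalues with positive real part.*

*Proof.* Discard the null set on which $\mu\nu=0$ or $\tau_1/\tau_2$ is an even integer. Rotate so that $W=Y>0$.

*Every chimera is covered by Lemma 1.* Let $M=\max(\max|X|,Y)$, so that $|u_a|\le\gamma M/5$. At the point where $M$ is attained, (10) gives $M^2-1\le1/5$. Hence $|u_a|<\gamma/4$. If $u_1=0$, then $Z=0$, and (3) forces $\nu=0$. So $(\gamma,\Delta,u_1)\in\mathcal U_\pm$.

Also $Z\ne\pm W$. Otherwise $u_1=\pm u_2$, so $\pm Y$ is an equilibrium for the input $u_1$. The bound $|u_2|\le\gamma Y/5$ gives $|1-Y^2|\le1/5$. This puts the equilibrium in $\mathcal A$, contradicting Lemma 1.

*Coordinates on the set of chimeras.* Use the six real variables $\Theta=(\gamma,\Delta,u_1,Y,\Omega)$. They determine $Z$ and $u_2=-(\gamma+i\Delta-\gamma Y^2)Y$. Then (3) is equivalent to

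$$
K_1=\frac{Wu_2-Zu_1}{W^2-Z^2},\qquad K_2=\frac{Wu_1-Zu_2}{W^2-Z^2}. \tag{17}
$$

Where $K_1K_2\Omega\neq0$, equation (2) and $\omega=\Delta+\Omega$ recover the network parameters as countably many smooth local functions of $\Theta$. Varying $\Omega$ alone traces out the family (9).

*Almost every chimera is unstable.* By (17), $|W^2-Z^2|^2\Lambda_n$ is real-analytic on each connected set $\mathcal U_\pm\times\{Y>0\}$. It does not vanish identically for any $n\ge3$. Indeed, Lemma 2 provides points with $|\Lambda_n^+|\ne|\Lambda_n^-|$, and $K_1\ne0$ for large $Y$.

Thus $\Lambda_n\ne0$ for all $n\ge3$, for almost every $(\gamma,\Delta,u_1,Y)$. By Theorem 1 and Fubini's theorem, the values of $\Theta$ with only finitely many unstable eigenvalues form a null set. Smooth maps between spaces of equal dimension preserve null sets, so the corresponding network parameters form a null set too.

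*Nondegeneracy.* Since $W^2\neq Z^2$, the steady equations have a surjective derivative with respect to $(K_1,K_2)$, and hence with respect to $(\mu,\tau_1,\nu,\tau_2)$. The degenerate chimeras are therefore the critical points of the maps from $\Theta$ to the parameters. Their images are null by Sard's theorem. ∎

Chimeras do exist on an open set of parameters. At $\nu=0$, equations (3) have the solution

$$
u_1=Z=0,\qquad\Delta=\mu\sin(\alpha+\Omega\tau_1),\qquad Y^2=1+\operatorname{Re}K_1/\gamma.
$$

Linearising (10) about $u=0$ gives $Z=\chi_0u+O(|u|^2)$, with $\chi_0=i/(2\Delta)+1/(4\gamma-2i\Delta)$. The solution is nondegenerate if $K_1\chi_0\neq1$ and $1+\mu\tau_1\cos(\alpha+\Omega\tau_1)\ne0$. Both conditions hold near $\alpha+\Omega\tau_1=\pi/2$, where $|K_1\chi_0|<1$. The implicit function theorem then continues it to all small $\nu$.

For large $\gamma$ we can replace "almost every" by an explicit condition and find the growth rates.

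**Theorem 3.** *Consider stationary chimeras along which $\epsilon\to0$ and $(\Delta,|u_1|,\Omega,\mu,\nu,\tau_1,\tau_2)$ converges to a limit with $0<|u_1|<\Delta$ and $\mu\ne0$. There is $n_0$ such that, for each $n\ge n_0$,*

$$
\operatorname{Re}\lambda_n=-\frac{\epsilon\mu\sigma_0}{4}\,nk^{2n-2}\Big[(1-k^2)^2\sin\big(\alpha+(\Omega+n\sigma_0)\tau_1\big)+O(1/n)\Big]+o(\epsilon). \tag{18}
$$

*The parameters here take their limiting values, and the $O(1/n)$ bound is uniform in $\epsilon$. If $\sigma_0\tau_1\notin\pi\mathbb Z$, the number of unstable eigenvalues tends to infinity as $\epsilon\to0$.*

*Proof.* Formula (18) follows from (8) and Lemma 2, provided that $|H_n|\le C/n+O(\epsilon)$ uniformly. We check the three contributions to $H_n$.

First, at $\epsilon=0$ the coefficients $a_j$ vanish for $|j|\ge2$. Parseval's identity and the Cauchy-Schwarz inequality give $\sum_{|j|\ge2}|a_j||b_j|=O(\epsilon)$. The terms $j=\pm1$ contribute $O(1/n)$.

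Second, a vector $v_s$ in the plane with $p\cdot v_s=0$ equals $\det(X',v_s)\,p^\perp$, where $p^\perp=(-p_2,p_1)$. Liouville's formula therefore gives

$$
J(t)\,\delta u=\Big\langle(Gp^\perp)(\psi+\sigma t)\,\det(X',B\,\delta u)(\psi)\,
e^{\int_0^t\operatorname{tr}A(\psi+\sigma t')\,dt'}\Big\rangle. \tag{19}
$$

Hence $|J(t)|\le Ce^{-t/|\epsilon|}$ and $\chi_s=O(\epsilon)$.

Third, $A_Y$ is a symmetric matrix plus $\Delta$ times a right-angle rotation. So $|\chi_Y|\le1/(|\operatorname{Im}\lambda|-\Delta)$.

If $\sigma_0\tau_1\notin\pi\mathbb Z$, the sine in (18) has mean zero and mean square $1/2$ over $n$. It therefore takes each sign infinitely often, with modulus bounded away from zero. ∎

### D. Kuramoto with inertia

Now take $x=(\theta,\dot\theta-\omega)$, $\xi=(1,0)$ and $g=e^{i\theta}$. In the rotating frame, each oscillator obeys

$$
m\ddot\theta+\dot\theta=\Delta+\operatorname{Im}(ue^{-i\theta}). \tag{20}
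$$

This is the network of [8,9], with delays added to the coupling.

**Theorem 4.** *Fix $\alpha$. For almost every $(\omega,m,\mu,\nu,\tau_1,\tau_2)$ with positive mass and delays, every stationary chimera is nondegenerate and has infinitely many eigenvalues with positive real part. Theorem 3 also holds, with $\epsilon=-2m$.*

*Proof.* We use the classical description of the damped pendulum with constant torque [19]. For $u\ne0$, equation (20) has at most one periodic orbit, and this orbit winds around the cylinder. It exists exactly when $|\Delta|$ exceeds a threshold, which is at most $|u|$. Its nontrivial multiplier is $e^{-2\pi/(m\sigma)}<1$. The triples $(m,\Delta,u)$ with a cycle thus again form two connected open sets, since increasing $|\Delta|$ leads into the region $|\Delta|>|u|$.

Next we prove Lemma 2 for this system. With $V=\dot\theta$, the equation $m\dot V=V_0-V$ gives $V=V_0(1+mc)+O(m^2)$. Put $Q=p_V/m$. The normalisation $p_\theta V+p_V\dot V=\sigma$ and the adjoint equation $\dot p_V=-p_\theta+p_V/m$ give

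$$
m\dot Q=Q\Big(1+\frac{m\dot V}{V}\Big)-\frac\sigma V .
$$

Its periodic solution is $Q=(\sigma/V)(1+2mc)+O(m^2)$.

Since $p\cdot B\,\delta u=Q\,\delta s$, equation (14) holds with $\epsilon=-2m$, $\Gamma=-c/2$ and $\delta_1=2\Gamma\delta s$. For $u=-ih$ we have $\Gamma=(h/2)\sin\theta$, which is odd and has the coefficients in (16). Also $q_1=2\Gamma q_0$. The rest of the proof of Lemma 2 is unchanged.

To repeat the proof of Theorem 2, place population two at $\theta=0$. Then $W=1$ and $\operatorname{Im}u_2=-\Delta$. We have $|Z|<1$, so $W^2\ne Z^2$, and $u_1\neq0$ when $\nu\ne0$. Use the coordinates $\Theta=(m,\Delta,u_1,\operatorname{Re}u_2,\Omega)$. Formula (17) still holds, and $K_1\ne0$ for large $\operatorname{Re}u_2$. The analyticity, Fubini and Sard arguments then apply as before.

It remains to check the last two bounds in the proof of Theorem 3. In (19), $Gp^\perp=O(m)$, the determinant is $O(1/m)$, and $\operatorname{tr}A=-1/m$. So $\chi_s=O(m)$. For $\chi_Y$ we use

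$$
|m\lambda^2+\lambda+\operatorname{Re}u_2|\ge|\operatorname{Im}\lambda|\,|1+2m\operatorname{Re}\lambda|,
$$

which gives $\chi_Y=O(1/n)$ uniformly for small $m$. ∎

The existence argument near $\nu=0$ also carries over, with $\chi_0=-1/(2m\Delta^2+2i\Delta)$.

### E. Finite networks

We finally show that the instability is present for finite $N$. We assume that $A_Y$ has no nonzero purely imaginary eigenvalue. This holds in both examples, because $\operatorname{tr}A_Y\ne0$. For the pendulum the trace is $-1/m$. For Stuart-Landau oscillators it vanishes only at $Y=1/\sqrt2$, where $\dot r>0$ by the proof of Lemma 1.

**Theorem 5.** *Suppose that a nondegenerate stationary chimera has $\operatorname{Re}\lambda_n>0$ for infinitely many $n$. For all large $N$, the network (1) has a solution*

$$
x_j^{(1)}=S_{\Omega_Nt}X_N(\sigma_Nt+2\pi j/N),\qquad x_j^{(2)}=S_{\Omega_Nt}Y_N(\sigma_Nt),
$$

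*with $(X_N,Y_N,\sigma_N,\Omega_N)$ within $O(1/N)$ of $(X,Y,\sigma,\Omega)$. It is periodic in the rotating frame, and the number of its Floquet multipliers outside the unit circle tends to infinity with $N$.*

*Proof.* Define $\Pi_N\phi(\psi)=N^{-1}\sum_j\phi(\psi+2\pi j/N)$ and $\Pi_\infty\phi=\langle\phi\rangle$. Then

$$
\|(\Pi_N-\Pi_\infty)\phi\|_\infty\le\frac{2\pi}{N}\|\phi'\|_\infty. \tag{21}
$$

We seek functions $X_N,Y_N$ on the circle satisfying $\sigma_NX_N'=F(X_N,u_1)$ and $\sigma_NY_N'=F(Y_N,u_2)$, where

$$
u_1=K_1\Pi_Ng(X_N)(\cdot-\sigma_N\tau_1)+K_2\Pi_Ng(Y_N)(\cdot-\sigma_N\tau_2),
$$

and $u_2$ has $X_N$ and $Y_N$ exchanged. Two scalar conditions fix the origin of $\psi$ and the rotation. This is the zero problem for a continuously differentiable map from $C^1\times C^1\times\mathbb R^2$ to $C^0\times C^0\times\mathbb R^2$.

For $N=\infty$, its derivative at the chimera is Fredholm of index zero. In a kernel element the inputs are constant, so the assumption on $A_Y$ makes $\delta Y$ constant. Hyperbolicity determines $(\delta X,\delta\sigma)$ from $(\delta u_1,\delta\Omega)$. Nondegeneracy then makes the element zero, so the derivative is invertible.

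By (21), the residual at the chimera is $O(1/N)$. On a small ball, for large $N$, the derivative is uniformly close to this invertible one. The contraction mapping theorem gives the required solution.

The inputs have period $2\pi/N$. Hence $Y_N(\cdot+2\pi/N)-Y_N$ has mean zero and solves a linear equation whose matrix is close to $A_Y$. The operator $\sigma\partial_\psi-A_Y$ is bounded below on functions of mean zero, so this difference vanishes. Population two is thus synchronised, and we have a solution of (1).

Now perturb oscillator $j$ of the two populations by $e^{\lambda t}v(\sigma_Nt+2\pi j/N)$ and $e^{\lambda t}y(\sigma_Nt+2\pi j/N)$. The linearised network equations become $L_N(\lambda)(v,y)=0$, where $L_N$ is a holomorphic family of Fredholm operators from $C^1\times C^1$ to $C^0\times C^0$. By (21), $L_N\to L_\infty$ in norm, locally uniformly in $\lambda$.

The operator $L_\infty(\lambda)$ is invertible for large real $\lambda$, and is singular at every $\lambda_n$. The operator Rouché theorem [20] states that isolated singular points of such a family persist under perturbations that are small in norm. So each $\lambda_n$ is a limit of Floquet exponents of the finite networks.

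The positive numbers $\operatorname{Re}\lambda_n$ tend to zero, and so take infinitely many distinct values. This gives arbitrarily many distinct unstable multipliers. ∎

## III. Discussion

We have reduced the stability problem for stationary chimeras, in any dimension, to the finite determinant (6). The delay within a population rotates the leading feedback to harmonic $n$ through the angle $n\sigma\tau_1$. For almost all delays this leaves infinitely many harmonics unstable, unless all high harmonics are exactly neutral. We excluded the neutral case for Stuart-Landau oscillators and for oscillators with inertia, and showed that the instability persists in large finite networks.

The instability can be extremely slow, which is consistent with the computations in [9]. The delayed example there has $\omega=3$, $\gamma=10$, $\mu=0.36$, $\nu=0.04$, $\alpha=0$ and $\tau_1=0.6$, so it lies in the region of Theorem 2. The reported frequencies $\Omega=2.6375$ and $\sigma=0.35338$ give

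$$
k^2\approx\frac{\Delta-\sigma}{\Delta+\sigma}\approx0.013.
$$

The sine in (18) first becomes negative near $n=8$, where $k^{2n-2}<10^{-13}$. Diffusion with $D=10^{-6}$ damps that harmonic at a rate of roughly $Dn^2$, which is many orders of magnitude larger. These estimates are only indicative: (18) is asymptotic, and Theorem 2 does not decide any single parameter point. What is proved is that, at $D=0$, almost every nearby parameter point has no stable stationary chimera.

As a further check, $\epsilon$ has opposite signs in our two systems. For zero delay and $\alpha$ near $\pi/2$, the leading term of (18) is stabilising for Stuart-Landau oscillators and destabilising for inertia. This matches the contrast observed in [9].

Our results concern linear stability of stationary chimeras of identical, noise-free oscillators. We have not treated time-periodic chimeras, such as breathing states or those of FitzHugh-Nagumo oscillators. Nor have we determined what the instability leads to. It would also be useful to find the least noise or heterogeneity that restores stability. Formula (18) suggests that this threshold is exponentially small in $1/\tau_1$ when the first unstable harmonic has index of order $1/(\sigma\tau_1)$.
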